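# A Speed Limit for Holographic Rotating Bound States

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study heavy quark bound states of radius $L$ spinning with angular frequency $\omega$ in holographic plasmas. We prove a comparison theorem that transfers the existence of a rotating string from one background to another. It gives the sharp bound $\omega L\le v_*$ in a wide class of theories, where $v_*$ is determined by quadratures in pure AdS and satisfies $0.558<v_*<0.57$. We then apply the theorem to the axion deformed anisotropic plasma. For every size, temperature and anisotropy, its maximal frequency is strictly below that of the isotropic plasma, which in turn strictly decreases with temperature. The screening length of a spinning pair vanishes already at the velocity $v_*$, as $(v_*-v)^{1/4}$ in the isotropic theory and as $(v_*-v)^{1/2}$ in the anisotropic one.

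## 1 Introduction

In gauge/gravity duality a heavy quark and antiquark are bound by a string hanging from the boundary [1]. In a plasma this string exists only below a screening length, which depends on the motion of the pair. For linear motion it shrinks as $(1-v^2)^{1/4}$ in the $\mathcal N=4$ plasma [2], so small enough states survive at every $v<1$. Giataganas [3] classified the exponents in asymptotically AdS theories and expressed the expectation that the classification extends to rotation. The effect of anisotropy on static and linearly moving pairs has been studied numerically and in limiting regimes [4, 5].

Rotation is harder, because the first integral used for linear motion is lost. Spinning strings ending on flavor branes were studied at zero temperature in [6] and in a plasma in [7]. The closest work to ours is that of Giantsos and Giataganas [8], who took the endpoints to the boundary and renormalized the energy. They integrated the string equations numerically in the anisotropic background of [9], at $LT=0.1$. They found a maximal frequency $\omega_{\max}$, which they described as a property of thermal backgrounds. Comparing $a/T\simeq0.7$ with $a/T\simeq8.2$, they observed that the anisotropy $a$ lowers it.

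Here we treat the maximal frequency analytically. We first work with a generic metric and show that, under one local inequality, every rigidly rotating bound state obeys
$$
\omega L\le v_*,\qquad 0.558<v_*<0.57. \tag{1}
$$
This covers strings with nodes and strings without reflection symmetry. The bound is attained in pure AdS, so a maximal frequency well below $1/L$ is present even without a plasma.

In the second part we turn to the theory of [9]. Its metric is not known in closed form, but the field equations imply all the inequalities we need. Whenever a rotating state of radius $L$ exists at temperature $T$ and anisotropy $a>0$, we prove
$$
\omega_{\max}(L,T,a)<\omega_{\max}(L,T,0)<\omega_{\max}(L,T',0)<\frac{v_*}{L},\qquad 0<T'<T. \tag{2}
$$
For $L\to0$ at fixed $T$ and $a$ we obtain
$$
L\,\omega_{\max}=\begin{cases}v_*-C_2\,(aL)^2+o(L^2),&a>0,\\ v_*-C_4\,(TL)^4+o(L^4),&a=0,\end{cases} \tag{3}
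$$
where $C_2$ and $C_4$ are positive numbers independent of $a$ and $T$. Thus (1) is sharp in each of these plasmas. All these statements concern the existence of the worldsheet, so they hold in every renormalization scheme.

Two of our tools are standard. One is the use of barriers and the maximum principle [10], applied to holographic extremal surfaces for example in [11]. The other is separation of variables for helical strings in AdS [12, 13]. The main new step is the construction of a barrier for a string that bulges beyond its endpoints.

## 2 Setup for Spinning Strings in Holographic Backgrounds

We write the relevant part of the string frame metric as
$$
ds^2=w(z)\left[-c(z)^2dt^2+d\rho^2+\rho^2d\vartheta^2+dz^2\right],\qquad 0<z<z_h\le\infty .
$$
In the notation of [8], $w=g_{xx}$, $c^2=-g_{tt}/g_{xx}$ and $dz=\sqrt{g_{uu}/g_{xx}}\,du$. With primes denoting $d/dz$, define
$$
h=-\frac{w'}{w},\qquad k=-\frac{c'}{c},\qquad R=\frac1{h+k}.
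$$
We always assume that $w$ and $c$ are smooth and positive, that $h>0$ and $k\ge0$, and that $c\to1$, $zh\to2$, $zk\to0$ at the boundary. Pure AdS has $k=0$ and $R=z/2$.

As in [7, 8] we set $\vartheta=\omega t$ with $\omega>0$, and let $\rho$ take both signs. The Nambu–Goto action per unit time is proportional to
$$
\int w\sqrt{c^2-\omega^2\rho^2}\,\sqrt{d\rho^2+dz^2}. \tag{4}
$$
A *bound state* $(L,\omega)$ is a smooth extremal of (4) with $\omega|\rho|<c$ and ends at $(\rho,z)=(\pm L,0)$. With a suitable parameter $s$, the equations of motion are
$$
\rho_s=q,\qquad z_s=-y,\qquad (wq)_s=-\omega^2w\rho,\qquad y_s=hq^2+kc^2, \tag{5}
$$
subject to $q^2+y^2+\omega^2\rho^2=c^2$.

For a graph $\rho(z)$ the equation of motion is $\mathcal E[\rho]=0$, where $\Omega=\omega/c$ and
$$
\mathcal E[\rho]=\frac{\rho''}{1+\rho'^2}+\frac{\Omega^2\rho}{1-\Omega^2\rho^2}-\rho'\left(\frac1R+\frac{k\,\Omega^2\rho^2}{1-\Omega^2\rho^2}\right). \tag{6}
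$$
We need a second form of this operator. Put $\Delta=\sqrt{(1-\Omega^2\rho^2)/(1+\rho'^2)}$ and $m=\rho'\Delta$. Then any graph satisfies
$$
\Delta^2=1-\Omega^2\rho^2-m^2,\qquad \Delta\,\mathcal E[\rho]=m'-\frac mR+\frac{\Omega^2\rho}{\Delta}. \tag{7}
$$

### 2.1 Symmetric Surfaces and Barriers

Shoot from the axis at depth $\zeta$ with $y=0$ and $q=c(\zeta)$. By (5), $y$ becomes positive at once and never decreases. The string therefore reaches the boundary as a graph $\rho_\zeta(z)$ with $|\rho_\zeta'|\le1/y$. This slope bound makes the curve depend continuously on $(\omega,\zeta)$ all the way to its endpoint
$$
\ell(\omega,\zeta)=\rho_\zeta(0).
$$
Together with its mirror image, it is a bound state of radius $|\ell|$.

We record two estimates:
$$
\omega|\ell|\le c(\zeta),\qquad\quad \sup|\rho_\zeta|=O(\zeta)\quad\text{as }\zeta,\ \omega\zeta\to0. \tag{8}
$$
The first follows from $(q^2+\omega^2\rho^2)_s=-2hyq^2\le0$. For the second, rescale all lengths by $\zeta$, so that (5) tends to the static AdS system. Hence $\rho=O(\zeta)$ down to $z=\zeta/2$, where $y$ is bounded away from zero. The slope bound controls the rest.

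We call $b(z)$, $0\le z\le z_c<z_h$, a *barrier* if it has the following properties.

- It is continuous, positive for $z<z_c$ and zero at $z_c$, with $\omega b<c$.
- For $z>0$ its graph is a $C^1$, piecewise $C^2$ curve, with finite slope except possibly at $z_c$.
- It satisfies $\mathcal E[b]\le0$.

A barrier with $\mathcal E[b]=0$ will be called a *leg*. Up to reflection, every bound state contains a leg with $b(0)=L$. Indeed, $y$ vanishes exactly once along the string, because $y_s>0$ wherever $y=0$. Follow the string from each end to its first meeting with the axis. At least one of these two arcs does not contain the turning point in its interior, and that arc is a leg.

**Barrier lemma.** *If $b$ is a barrier, every $L\in(0,b(0)]$ equals $\ell(\omega,\zeta)$ for some $\zeta\le z_c$.*

By (8) and continuity, it suffices to exclude that $\ell<b(0)$ for all $\zeta\le z_c$. Suppose that this holds. For small $\zeta$ we have $\rho_\zeta<b$ on $[0,\zeta]$. Increase $\zeta$ as long as this remains true, up to a value $\zeta_1\le z_c$.

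The difference $D=b-\rho_{\zeta_1}$ is nonnegative, and $D(0)>0$. It obeys an inequality $D''+p_1D'+p_0D\le0$ with locally bounded coefficients, so the strong maximum principle gives $D>0$ on $[0,\zeta_1)$. If $\zeta_1<z_c$, then also $D(\zeta_1)>0$, and $\zeta$ could be increased further.

Hence $\zeta_1=z_c$. The two curves meet the axis at the same point, and $b\ge\rho_{\zeta_1}$ forces both to meet it orthogonally. As graphs over $\rho$ they are then tangent there and strictly ordered nearby. This contradicts Hopf's boundary lemma and completes the proof.

Applied to a leg, the lemma shows that every allowed radius is a value of $\ell$, and that all smaller radii are allowed as well. Moreover, the smallest $\zeta$ with $|\ell|=L$ gives a string with no node in $0<z<\zeta$. A node would supply a shallower leg, and therefore a smaller $\zeta$.

## 3 Comparison of Rotating Probes in Different Theories

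A rotating string bulges beyond its endpoints, so $\rho'$ changes sign in (6). A change of the background then acts in opposite directions on the two sides of the widest point. We deal with this by matching the two geometries at that point.

### 3.1 The Comparison Theorem

Consider two backgrounds with $z_{h,2}\le z_{h,1}$ and the following conditions.

**(C1)** $k_1(\tilde z)\le k_2(z)$ whenever $0<\tilde z\le z<z_{h,2}$.

**(C2)** For every $z_0\in(0,z_{h,2})$ there is a shift $\delta\in[0,z_0)$ such that $R_1$ is nondecreasing on $(0,z_0-\delta]$ and
$$
R_2(z)\ge R_1(z-\delta)\ \text{ for }\delta<z\le z_0,\qquad R_2(z)\le R_1(z-\delta)\ \text{ for }z\ge z_0 .
$$

**Comparison theorem.** *Assume (C1) and (C2). If background 2 has a bound state $(L,\omega_2)$, then background 1 has a bound state $(L,\omega_1)$ for every $0<\omega_1\le\omega_2$. If $\delta$ can always be chosen positive, it also has one for some $\omega_1>\omega_2$.*

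To prove it, take a leg $\rho(z)$ in background 2. Moving towards the boundary, $wq$ starts positive on the axis and strictly decreases, by (5). It tends to $-\infty$, because $\rho\to L$ and $\int w\,ds\ge\int w\,|dz|=\infty$. So the leg has a unique widest point $z_0$, with $\rho'>0$ for $z<z_0$ and $\rho'<0$ for $z>z_0$. Let $\delta$ be the corresponding shift.

Integrating (C1) gives $c_2\le c_1$, and hence
$$
\Omega_1(\tilde z)\le\Omega_2(z)\qquad\text{for }\tilde z\le z. \tag{9}
$$
We now build a barrier in background 1 from two segments.

For $z\ge z_0$ we translate the leg, setting $b(z-\delta)=\rho(z)$. Here $\rho'\le0$, so the expression (6) is nondecreasing in each of $\Omega$, $k$ and $1/R$. By (9), (C1) and (C2), none of these is larger in background 1 at $z-\delta$ than in background 2 at $z$. Thus $\mathcal E_1[b]\le\mathcal E_2[\rho]=0$.

For $z\le z_0$ we keep both $\rho$ and $m$ and change the depth. Set $b(\tilde z(z))=\rho(z)$, where
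$$
\frac{d\tilde z}{dz}=\frac{\Delta_1}{\Delta_2},\qquad \tilde z(z_0)=z_0-\delta,\qquad \Delta_1=\sqrt{1-\Omega_1(\tilde z)^2\rho(z)^2-m(z)^2},
$$
and $m$, $\Delta_2$ are those of the leg. By (9), $\Delta_1\ge\Delta_2$ throughout the region $\tilde z\le z$. Integrating towards the boundary, we therefore have $\tilde z\le z-\delta$, and $\tilde z$ reaches zero at some $z_e\ge\delta$.

Since $db/d\tilde z=m/\Delta_1$, the quantities in (7) for the new curve are exactly $m$ and $\Delta_1$. The equation of motion of the leg then gives
$$
\Delta_1\,\mathcal E_1[b]=m\left(\frac{\Delta_2}{\Delta_1}\frac1{R_2(z)}-\frac1{R_1(\tilde z)}\right)-\frac{\left(\Omega_2(z)^2-\Omega_1(\tilde z)^2\right)\rho}{\Delta_1}\le0,
$$
where we used $m\ge0$ and $R_2(z)\ge R_1(z-\delta)\ge R_1(\tilde z)$.

The two segments join with zero slope. They form a barrier with $b(0)=\rho(z_e)\ge L$, and the barrier lemma proves the first claim.

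If $\delta>0$, then $b(0)>L$. Taking $\omega_1=\omega_2$, we find $\zeta$ with $\ell(\omega_2,\zeta)>L$ in background 1. This inequality persists at slightly larger frequencies, which proves the second claim.

### 3.2 The Speed Limit

In pure AdS, $\omega\ell$ depends only on $\omega\zeta$. We define $v_*$ as its maximum. Section 5 computes this function and shows that it tends to zero at both ends of its range, so the maximum is attained on a compact set.

Let background 1 be AdS, and let background 2 satisfy
$$
R'\le\tfrac12 . \tag{10}
$$
Equivalently, $(-g_{tt}g_{xx})^{-1/4}$ is a convex function of $z$. Condition (C1) holds because $k_1=0$. The function $R(z)-z/2$ starts from zero and is nonincreasing, so (C2) holds with $\delta=z_0-2R(z_0)$.

In summary, *every bound state in a background obeying (10) has $\omega L\le v_*$, and the inequality is strict if $R'<1/2$ everywhere.*

The condition holds widely. Consider a neutral, asymptotically AdS black brane or vacuum flow of Einstein gravity with minimally coupled scalars,
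$$
ds^2=dr^2+e^{2A}(-c^2dt^2+d\vec x^{\,2}),
$$
with boundary dimension $d\ge3$, and suppose the string couples to this metric. Write dots for $d/dr$, and set $\alpha=\dot A$ and $\gamma=\dot c/c$. The field equations give $\dot\gamma=-(d\,\alpha+\gamma)\gamma$ and $\dot\alpha\le\alpha\gamma$. The first keeps $\gamma\ge0$. The second says that $\alpha/c$ is nonincreasing towards its positive boundary value, so $\alpha>0$. With $\eta=2\alpha+\gamma$ we get $\dot\eta\le0$ and $R=e^{-A}/\eta$. Therefore $R'=\alpha/\eta+\dot\eta/\eta^2\le1/2$, for any scalar potential.

## 4 Application to the Axion Deformed Anisotropic Plasma

The backgrounds of Mateos and Trancanelli [9] solve the equations of the five-dimensional Lagrangian $\mathcal R+12-\frac12(\partial\phi)^2-\frac12e^{2\phi}(\partial\chi)^2$, with $\chi=ax_3$. Their Einstein frame metric can be written as
$$
ds_E^2=dr^2+e^{2A}\left(-c^2dt^2+dx_1^2+dx_2^2+e^{-\phi}dx_3^2\right).
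$$
They are asymptotically AdS, with $\phi\to0$ and $c\to1$. They have a regular horizon at $r=0$, where $A$ and $\phi$ are even in $r$ and $ce^A\simeq2\pi Tr$.

As in [8], the rotation is in the isotropic $x_1x_2$ plane. In the string frame $w=e^{2A+\phi/2}$ and $dz=-e^{-A}dr$.

### 4.1 Properties of the Background

Let $P=kR$, and let $K(x)=2x^{3/4}(1-x)^{-1/2}$, an increasing function on $(0,1)$. For $a=0$ the black brane with $w=u^{-2}$ and $c^2=1-(\pi Tu)^4$ gives
$$
P=1-c^2,\qquad k=\pi T\,K(P),\qquad R'=\tfrac12-\tfrac32P. \tag{11}
$$
For $a>0$ we will find a function $\tau$ with $6/7<\tau<1$ such that
$$
\frac P\tau\le1-c^2,\qquad k\ge\pi T\,K(1-c^2),\qquad R'<\tfrac12-\tfrac32\tau^3P. \tag{12}
$$
We will also show that $h>0$, that $k$ is positive and increasing in $z$, and that the only critical point of $R$ is a maximum. For $a=0$ these three facts follow from (11).

**The field equations.** Set
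$$
\alpha=\dot A,\qquad \gamma=\frac{\dot c}{c},\qquad g=\frac\gamma\alpha,\qquad \xi=\frac{\dot\phi}{\alpha},\qquad S=a^2e^{3\phi-2A},\qquad \Theta=4\alpha+\gamma-\tfrac12\dot\phi .
$$
The equations of motion and the constraint are
$$
\dot\alpha=4-\Theta\alpha,\qquad \dot\gamma=-\Theta\gamma,\qquad \ddot\phi=S-\Theta\dot\phi, \tag{13}
$$
$$
12-\tfrac12S=\alpha^2\left[12-3\xi-\tfrac12\xi^2+g(6-\xi)\right]. \tag{14}
$$
With $V=ce^{4A-\phi/2}$, equations (13) integrate to $V\alpha=4\int_0^rV$, $V\dot\phi=\int_0^rVS$ and $V\gamma=\text{const}>0$. Thus $\alpha$, $\gamma$ and $\xi$ are positive, and so are $h$ and $k$. Moreover, $4\xi$ is a weighted average of $S$ over $(0,r)$.

We also have $\dot S=(3\xi-2)\alpha S$. If $S(0)>8/3$, then $S$ and its average increase forever. If $S(0)=8/3$, Gronwall's inequality shows that $S$ is constant. Both cases contradict $S\to0$ at the boundary. Hence $S(0)<8/3$, both $S$ and its average decrease, and
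$$
0<S\le4\xi<\tfrac83 . \tag{15}
$$

**The decay rate of $\xi$.** We now use $A$ as the coordinate, with subscripts for derivatives. Let $Q=4/\alpha^2$ and $\lambda=-\xi_A/\xi$. Equations (13) and (14) give
$$
\lambda=Q\Big(1-\frac S{4\xi}\Big)\ge0,\qquad g_A=-Qg,\qquad j:=Q-2g=4-\frac{\xi(2+\xi+\lambda)}{6-\xi}. \tag{16}
$$
We claim that $\lambda<2-3\xi$. Near the horizon $A-A(0)\simeq r^2$ and $V\,dr\propto dA$. So $\xi$ initially decays at half the rate of $S$, and $\lambda\to\frac12(2-3\xi)$ at the horizon.

Suppose that $\lambda=2-3\xi$ at a first point. There $(S/\xi)_A=0$, and (16) gives $4-j\le2\xi/3$. Hence at that point
$$
(\log\lambda)_A=(\log Q)_A=2(4-j)-2g-\xi\le\tfrac13\xi,\qquad \big(\log(2-3\xi)\big)_A=3\xi .
$$
The ratio $\lambda/(2-3\xi)$ is thus strictly decreasing there, so it cannot have reached $1$ from below. This proves the claim, and (16) yields
$$
4-\tfrac23\xi\le j\le4-\tfrac13\xi . \tag{17}
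$$

**The first two inequalities of (12).** Define $M=2+\xi/2$ and $\tau=(2+g)/(M+g)$, so that $6/7<\tau<1$ by (15). Then
$$
k=e^A\gamma,\qquad \frac1R=e^A\eta,\qquad \eta=\alpha(M+g),\qquad P=\frac g{M+g}.
$$
For $f=c^2$ we have $f_A=2gf$ and $(gf)_A=-j\,gf$. Insert (17) in $1-f=2\int_A^\infty gf\,dA$ and use that $\xi$ decreases. The result is
$$
4-\tfrac23\xi\le\frac{2gf}{1-f}\le4 .
$$
The upper bound reads $1-f\ge g/(2+g)=P/\tau$, which is the first inequality.

Next, $(\log ck)_A=-(3-\xi/2)$. The lower bound therefore shows that $ck\,(1-f)^{-3/4}$ is nondecreasing in $A$. Its horizon value is $2\pi T$, which gives the second inequality. Since $ck$ and $1/c$ both increase with $z$, so does $k$.

**The third inequality.** From $\dot\eta=8+S/2-\Theta\eta$ we obtain
$$
R'=\frac{(2+S/8)\,Q-(5-M+g)(M+g)}{(M+g)^2}.
$$
By (15) and (17), $2+S/8\le M$ and $Q\le5-M/2+2g$. Therefore
$$
R'\le\frac{M^2/2+(2M-5)g-g^2}{(M+g)^2}=\tfrac12-\tfrac32P+\tfrac52(1-\tau)P<\tfrac12-\tfrac32\tau^3P .
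$$
The last step uses $1+\tau+\tau^2>5/3$.

**The critical points of $R$.** The function $H=1/R$ obeys $\dot H=e^A[8+S/2-(\Theta-\alpha)\eta]$. Where this vanishes, $\alpha\eta=(8+S/2)/(3+g-\xi/2)\le7/2$. Equations (13) and (14) also give
$$
\dot\Theta-\dot\alpha=\alpha^2\left(\tfrac12\xi-\tfrac34\xi^2-g-g^2\right)\le\tfrac1{12}\alpha^2 .
$$
At a critical point we thus have
$$
e^{-A}\ddot H=\tfrac12\dot S+\alpha\left(8+\tfrac12S\right)-(\dot\Theta-\dot\alpha)\eta\ge\alpha\left(8-\tfrac12S-\tfrac7{24}\right)>0 .
$$
Every critical point of $R$ is a strict maximum. Since $R$ vanishes at the boundary and at the horizon, there is exactly one.

### 4.2 The Maximal Frequency

By (11) and (12), $R'<1/2$. Hence $\omega L<v_*$ for all $T>0$ and $a\ge0$.

Next we compare a background with itself. Condition (C1) holds because $k$ increases. For (C2), take $\delta=0$ if $z_0$ is not beyond the maximum of $R$. Otherwise let $z_0-\delta$ be the point of the rising branch where $R$ equals $R(z_0)$. The required inequalities follow because $R\ge R(z_0)$ on $[z_0-\delta,z_0]$, and $R$ is monotonic on either side of this interval. So if one frequency is allowed at radius $L$, all lower frequencies are allowed.

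The supremum of these frequencies is attained. Along a maximizing sequence with $\ell(\omega,\zeta)=L$, the estimates (8) keep $\zeta$ away from both the horizon and the boundary. The allowed frequencies, if there are any, therefore form an interval $(0,\omega_{\max}]$.

Now let background 2 have parameters $(T,a)$, and let background 1 be isotropic at temperature $T_1\le T$. Assume that $a>0$ or $T_1<T$, and set $\tau=1$ if $a=0$.

By (11) and (12), $k_2\ge k_1$ at equal values of $c$. Since $z=\int_c^1dc/(ck)$, it follows that $z_{h,2}\le z_{h,1}$ and that $c_2(z)\le c_1(\tilde z)$ for $\tilde z\le z$. As $K$ is increasing, (C1) holds.

For (C2) we establish the crossing property
$$
\tilde z\le z\ \text{ and }\ R_1(\tilde z)\le R_2(z)\quad\Longrightarrow\quad R_2'(z)<R_1'(\tilde z). \tag{18}
$$
Under its hypotheses $P_1/P_2\le k_1/k_2\le1$, so $P_1\le P_2/\tau$. By (12), $k_2\ge\pi TK(P_2/\tau)$. Therefore
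$$
\frac{P_1}{P_2}\le\frac{T_1\,K(P_1)}{T\,K(P_2/\tau)}\le\frac{T_1}{T}\left(\frac{\tau P_1}{P_2}\right)^{3/4},
$$
which gives $P_1\le(T_1/T)^4\tau^3P_2$. We conclude that
$$
R_2'\le\tfrac12-\tfrac32\tau^3P_2\le\tfrac12-\tfrac32P_1=R_1' .
$$
The first inequality is strict if $a>0$, and the second if $T_1<T$. This proves (18).

Consequently, for any $\delta\ge0$, the function $R_2(z)-R_1(z-\delta)$ has negative derivative wherever it is nonnegative. For $\delta=0$ it tends to zero at the boundary, which forces $R_2<R_1$ everywhere.

Given $z_0$, let $z_0-\delta$ be the first point where $R_1$ equals $R_2(z_0)$. This point lies on the rising branch of $R_1$, and $\delta>0$. The difference $R_2(z)-R_1(z-\delta)$ vanishes at $z_0$, so it is positive before $z_0$ and negative after it. This is (C2) with a positive shift.

In summary, the comparison theorem applies in its strict form, and *the ordering (2) holds for all sizes, temperatures and anisotropies.*

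### 4.3 Small Bound States and the Velocity Law

We now take $\omega\to\infty$ at fixed $T$ and $a$, and measure lengths in units of $1/\omega$. In the coordinates of [9] one has $w=u^{-2}$, $c^2=\mathcal{FB}$ and $dz=du/\sqrt{\mathcal F}$. The boundary expansion given there reads $\mathcal F=1+\frac{11}{24}a^2u^2+O(u^4\log u)$ and $\mathcal{FB}=1+O(u^4)$. Together with (11), it gives on bounded intervals
$$
R=\tfrac12z+\epsilon\hat R+o(\epsilon)z^3,\qquad k=\epsilon\hat k+o(\epsilon),
$$
where
$$
(\epsilon,\hat R,\hat k)=\begin{cases}\left(a^2/\omega^2,\ -\frac{11}{144}z^3,\ 0\right),&a>0,\\[2pt] \left(\pi^4T^4/\omega^4,\ -\frac3{10}z^5,\ 2z^3\right),&a=0.\end{cases}
$$

The endpoint then has an expansion
$$
\ell=\ell_{\rm AdS}(\zeta)+\epsilon\,\Lambda_\zeta[\hat R,\hat k]+o(\epsilon), \tag{19}
$$
locally uniformly in $\zeta$, with $\Lambda_\zeta$ linear in the perturbation and continuous in $\zeta$. Down to $z=\zeta/2$ this is regular perturbation theory for (5). From there to the boundary, (7) becomes
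$$
\rho'=\frac m\Delta,\qquad \Big(\frac m{z^2}\Big)'=\frac1{z^2}\left[\Big(\frac1R-\frac2z\Big)m-\frac{\Omega^2\rho}{\Delta}\right]. \tag{20}
$$
Integrated towards the boundary, this is a Volterra system with kernel $(z/\bar z)^2\le1$ and with $\Delta$ bounded away from zero. Gronwall's inequality extends the expansion to $z=0$.

The largest radius is reached with $\zeta$ in a fixed compact range. The lower bound on $\zeta$ follows from (8). For the upper bound we may take the string to have no node, by Section 2.1. The angle $\theta$ defined by $\tan\theta=\rho/q$ then stays in $[0,\pi]$, and (5) gives
$$
\theta_s=1+hy\sin\theta\cos\theta\ge1-\tfrac12h .
$$
The number $B=\sup zh$ is finite and unchanged by rescaling. For $z\ge B$ we have $\theta_s\ge1/2$ and $|z_s|\le1$, so $\zeta\le B+2\pi$.

Maximizing (19), we find that the largest velocity is
$$
v_*+\epsilon\max_{\zeta\in Z}\Lambda_\zeta[\hat R,\hat k]+o(\epsilon), \tag{21}
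$$
where $Z$ is the compact set on which $\ell_{\rm AdS}=v_*$.

It remains to show that the coefficient is strictly negative. Fix $\zeta\in Z$ and a smooth bump function $\beta\ge0$ supported in $[z_1,2z_1]$. On $0<z<2\zeta$ consider the auxiliary background
$$
R=\tfrac12z+\epsilon(\hat R+\sigma\beta),\qquad k=\epsilon\hat k .
$$
Since $\hat R'<0$, it satisfies (10) for small $\sigma$ of either sign. The speed limit then gives
$$
\Lambda_\zeta[\hat R,\hat k]\le-\left|\sigma\,\Lambda_\zeta[\beta,0]\right| .
$$
Near the boundary the AdS string has $0<m=O(z)$ and $\Delta\to\sqrt{1-v_*^2}$. Linearizing (20) and integrating twice, we obtain
$$
\Lambda_\zeta[\beta,0]=-\frac{4+O(z_1)}{3\sqrt{1-v_*^2}}\int\frac{\beta\,m}{z}\,dz ,
$$
which is nonzero for small $z_1$. The coefficient in (21) is therefore negative. It involves only the AdS string and $(\hat R,\hat k)$, so in each of the two cases it is a pure number.

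Finally, $\omega_{\max}\to\infty$ as $L\to0$. At $\omega=\omega_{\max}$ the radius $L$ is the largest allowed one, since otherwise continuity would allow a higher frequency. Substituting $\omega_{\max}\simeq v_*/L$ in $\epsilon$ turns (21) into (3).

Two consequences follow. First, for any $a_2>a_1\ge0$ and any $T$, all sufficiently small states satisfy $\omega_{\max}(L,T,a_2)<\omega_{\max}(L,T,a_1)$.

Second, let $L_s(v)$ be the largest radius at fixed velocity $v=\omega L$. It tends to zero as $v\to v_*$, since otherwise (8) would give a limiting state with $\omega L=v_*$. Inverting (3), we find
$$
L_s\simeq\frac1a\left(\frac{v_*-v}{C_2}\right)^{1/2}\quad(a>0),\qquad L_s\simeq\frac1T\left(\frac{v_*-v}{C_4}\right)^{1/4}\quad(a=0). \tag{22}
$$

## 5 Zero Temperature Strings and the Value of the Limit

In pure AdS we set $\omega=1$ and separate variables, in the spirit of [12, 13]. Introduce elliptic coordinates
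$$
\rho=XY,\qquad z^2=(X^2-1)(1-Y^2),\qquad X>1,\quad |Y|<1 .
$$
With $U(x)=x^2/(1-x^2)^2$, the metric whose length is (4) takes the Liouville form
$$
\frac{1-\rho^2}{z^4}\left(d\rho^2+dz^2\right)=\big(U(X)-U(Y)\big)\left(\frac{dX^2}{X^2-1}+\frac{dY^2}{1-Y^2}\right).
$$
The symmetric string starts at $Y=0$ and $X=1/\nu$, where $\nu=(1+\zeta^2)^{-1/2}$. Its separation constant is $U(1/\nu)=U(\nu)$, so along it
$$
\frac{\sqrt{X^2-1}\,|dX|}{\sqrt{(1-\nu^2X^2)(X^2-\nu^2)}}=\frac{\sqrt{1-Y^2}\,|dY|}{\sqrt{(1-\nu^2Y^2)(\nu^2-Y^2)}} .
$$
It reaches the boundary at $X=1$. Substituting $Y=\nu\sin\psi$ and $X^2=1+\zeta^2\sin^2\theta$, we obtain $\ell=\nu\sin\Psi(\nu)$, where
$$
\nu\int_0^{\Psi}\sqrt{\frac{1-\nu^2\sin^2\psi}{1-\nu^4\sin^2\psi}}\,d\psi=G(\nu):=\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{\sqrt{\left(\sin^2\theta+\nu^2\right)\left(\sin^2\theta+\frac{\nu^2}{1-\nu^2}\right)}} . \tag{23}
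$$
For $\nu\to1$ this reduces to the static relation $\ell=\sqrt2\,\pi^{3/2}\zeta/\Gamma(1/4)^2$ of [1]. Since $|\ell|\le\nu$, the endpoint also tends to zero as $\nu\to0$. Thus
$$
v_*=\max_{0<\nu<1}\ \nu\sin\Psi(\nu), \tag{24}
$$
and by Section 2.1 bound states in AdS exist exactly when $\omega L\le v_*$.

We now enclose $v_*$ using elementary functions. We use
$$
\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{\sin^2\theta+p}=\frac\pi2\left(1-\sqrt{\frac p{1+p}}\right).
$$
Let $\bar p$ be the mean of $\nu^2$ and $\nu^2/(1-\nu^2)$. The arithmetic–geometric mean and Cauchy–Schwarz inequalities give
$$
\frac\pi2\left(1-\sqrt{\frac{\bar p}{1+\bar p}}\right)\le G(\nu)\le\frac\pi2\sqrt{(1-\nu)\Big(1-\frac\nu{\sqrt{1+\nu^2}}\Big)} . \tag{25}
$$

Let $F(v,\nu)$ be the left side of (23) with upper limit $\psi_v=\arcsin(v/\nu)$, so that
$$
F(v,\nu)=\int_0^v\sqrt{\frac{1-Y^2}{1-(\nu^2+\nu^{-2})Y^2+Y^4}}\;dY .
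$$
Both $F$ and $G$ decrease with $\nu$. The integrand on the left of (23) is concave in $\sin^2\psi$, so it lies between its chord and its tangent at zero. With $I=\frac12(\psi_v-\sin\psi_v\cos\psi_v)$, this gives
$$
\psi_v-\frac{\nu^2}{v^2}\left(1-\sqrt{\frac{1-v^2}{1-\nu^2v^2}}\right)I\ \le\ \frac{F(v,\nu)}{\nu}\ \le\ \psi_v-\tfrac12\nu^2(1-\nu^2)\,I . \tag{26}
$$

At $\nu=0.6$ these bounds give $G>0.688>F(0.558,0.6)$, so $\Psi(0.6)>\arcsin0.93$. Since $\Psi\to0$ as $\nu\to1$, some $\nu>0.6$ has $\sin\Psi=0.93$. Hence $v_*>0.558$.

Conversely, $\ell\ge0.57$ would require $\nu\ge0.57$ and $G(\nu)\ge F(0.57,\nu)$. On each interval below, we evaluate the upper bound (25) at the left end and the lower bound (26) at the right end.

| Range of $\nu$ | $G(\nu)$ is below | $F(0.57,\nu)$ is above |
|---|---|---|
| $[0.57,\,0.587]$ | 0.732 | 0.736 |
| $[0.587,\,0.6]$ | 0.710 | 0.711 |
| $[0.6,\,0.612]$ | 0.693 | 0.695 |
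| $[0.612,\,0.63]$ | 0.677 | 0.678 |
| $[0.63,\,2/3]$ | 0.653 | 0.654 |
| $[2/3,\,1]$ | 0.6052 | 0.606 |

Thus $G<F$ throughout, and $v_*<0.57$. This completes the proof of (1).

## 6 Discussion

We have shown that a rigidly spinning heavy pair obeys a speed limit set by the conformal vacuum. In the axion deformed theory, temperature and anisotropy lower the maximal frequency below this limit, as in (2). The value $\omega_{\max}\simeq4.9\,T$ reported in [8] for $LT=0.1$ and $a/T=0.5$ corresponds to $v\simeq0.49$, consistent with the bound.

For a pair spinning about its center there is therefore no ultrarelativistic regime, and the laws of [2, 3] in powers of $1-v^2$ cannot hold. They are replaced by (22), where the exponents $1/4$ and $1/2$ appear at the threshold $v_*$.

A condition such as (10) is necessary. By the linearity of $\Lambda_\zeta$, a background with $k=0$ and $R=z/2+\epsilon z^3$ has bound states with $\omega L>v_*$ for small $\epsilon>0$.

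Our results concern the rigid strings of [7, 8] with endpoints on the boundary. They do not address stability, or worldsheets that carry an energy flux. Any dissociation frequency defined by an energy subtraction, such as the critical frequency of [8], is at most $\omega_{\max}$ and so obeys (1). We have not ordered these scheme dependent frequencies among themselves.

The comparison with the isotropic plasma holds at every size, while the comparison between two nonzero anisotropies is proved here only for small states. Extending it to all sizes remains open.
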